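\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\title{Meromorphic solutions of Briot--Bouquet equations\\ with an arbitrary linear differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the meromorphic solutions of all equations $P(Ly,y)=0$, where $P$ is a polynomial and $L$ is a linear differential operator of order $k$ with constant coefficients. They are elliptic functions and their degenerations, exponential polynomials, and, for $k=2$, two explicit families of infinite order. For variable coefficients and $k\ne2$, we show that an admissible solution with movable poles satisfies an equation of the first order.
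\end{abstract}

\section{Introduction}

Let $W$ be the class formed by the elliptic functions, the rational functions, and the functions $R(e^{az})$ with $R$ rational. Weierstrass showed that these are exactly the meromorphic functions with an algebraic addition theorem. (Throughout, ``meromorphic'' means meromorphic in $\C$.) The theorem of Briot and Bouquet \cite{BB} gives a second description: a meromorphic function $y$ belongs to $W$ if and only if $y$ and $y'$ are algebraically dependent.

The corresponding question for the equations
\begin{equation}\label{old}
P(y^{(k)},y)=0,\qquad\text{where $P\neq0$ is a polynomial},
\end{equation}
has a long history. Picard \cite{Pi} settled the case $k=2$, which was taken up again by Hille \cite{Hi} and by Bank and Kaufman \cite{BK}. Eremenko \cite{E82} treated solutions with poles for odd $k$. The restriction on $k$ was removed by Eremenko, Liao and Ng \cite{ELN}.

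\begin{known}
A meromorphic solution of \eqref{old} which is not entire belongs to $W$.
\end{known}

After a partial result of Yanchenko \cite{Ya}, the entire solutions were recently determined by Marques \cite{Ma} and, independently, by Eremenko, Ng and Zhang \cite{ENZ}.

\begin{known}
An entire solution of \eqref{old} belongs to $W$ or satisfies an equation $y^{(k)}=ay+b$ with constant $a$ and $b$.
\end{known}

In this paper $y^{(k)}$ is replaced by an arbitrary linear expression. We put $D=d/dz$ and study the equations
\begin{equation}\label{main}
P(Ly,y)=0,\qquad L=D^k+a_{k-1}D^{k-1}+\dots+a_0,\qquad k\ge1,\quad P\ne0 .
\end{equation}
They include the travelling wave reductions of the Fisher, Kuramoto--Sivashinsky and Kawahara equations. Some classes have been treated before. Eremenko \cite{E06} considered polynomial equations with a single term of top degree and only finitely many Laurent series solutions with a pole at $0$. Equations of the second order with polynomial nonlinearity were solved by Conte, Ng and Wu \cite{CNW}; see also \cite{De} for equations with infinitely many Laurent series.

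Our main result covers all $L$, all $P$ and all meromorphic solutions. An \emph{exponential polynomial} is a finite sum $\sum A_j(z)e^{\lambda_jz}$ with polynomials $A_j\ne0$ and distinct \emph{frequencies} $\lambda_j\in\C$.

\begin{theorem}\label{T1}
Let $y$ be a meromorphic solution of an equation \eqref{main} with constant coefficients. Then one of the following holds:
\begin{itemize}
\item[(i)] $y\in W$;
\item[(ii)] $y$ is an exponential polynomial;
\item[(iii)] $k=2$ and $y(z)=A+Be^{n\lambda z}\phi(e^{\lambda z})$, where $n\in\{1,2\}$, $B\lambda\ne0$, and $\phi$ is a non-constant elliptic solution of $\phi''=n(n+1)\phi^{1+2/n}$.
\end{itemize}
In particular, if $k\ne2$, every solution which has a pole belongs to $W$.
\end{theorem}

Each function in this list satisfies some equation \eqref{main}. So the theorem can be restated as follows: \emph{a meromorphic function $y$ is algebraically independent of $Ly$ for every $L$ with constant coefficients if and only if it is not in the list.}

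Neither Theorem A nor Theorem B remains true as stated for general $L$. The functions in (iii) have poles and are of infinite order. They are classical; for $n=2$ see \cite{AZ}. For the entire case take $h=e^z+e^{iz}$ and $y=h^2+h$, and choose a polynomial $\Lambda$ which equals $0$ at $2,\,1+i,\,2i$ and equals $1$ at $1,\,i$. Then $\Lambda(D)y=h$, so $y\notin W$ solves the irreducible non-linear equation $y=(\Lambda(D)y)^2+\Lambda(D)y$. For $L=D^k$, we recover Theorem B in the Appendix.

The statement about poles does not need constant coefficients. Let $y$ be a transcendental meromorphic function. Let $K\supset\C$ be a field of meromorphic functions which is closed under differentiation and whose elements $a$ are small, that is, $T(r,a)=S(r,y)$. We say that $y$ \emph{has movable poles} if for every finite subset of $K$ there is a pole of $y$ at which all functions of this subset are holomorphic. For $K=\C$ this means that $y$ has a pole, and for $K=\C(z)$ that it has infinitely many.

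\begin{theorem}\label{T2}
Suppose that $y$ satisfies \eqref{main}, where $k\ne2$ and the coefficients of $P$ and $L$ belong to $K$. If $y$ has movable poles, then $Q(y,y')=0$ for some non-zero polynomial $Q$ with coefficients in $K$.
\end{theorem}

For example, if the coefficients are rational and $k\neq2$, then every meromorphic solution with infinitely many poles has finite order, by Gol'dberg's theorem on first order equations \cite{Go}. The examples above show that neither the condition $k\ne2$ nor the condition on poles can be dropped. For $k=2$ the class \eqref{main} also contains the first two Painlev\'e equations.

Theorem A was proved by showing that only finitely many Laurent series can occur at the poles, an idea that goes back to \cite{Hi,E82}. For even $k$ these series contain a free coefficient, which is fixed in \cite{ELN} by a first integral. That integral is lost when $L$ contains derivatives of odd order. We keep the free coefficient and use an auxiliary polynomial, as in the method of Siegel and Schneider in transcendental number theory, to obtain an equation of the second order for $y$. If the free coefficient is really free, we let it tend to infinity, and reach a contradiction for $k>2$ with the help of the first integral of \cite{ELN}. The use of local series to construct small functions is a known device; see for example \cite{HW}.

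For entire solutions, the reduction in Lemma \ref{red} follows \cite{E82,Ma,ENZ}. The idea of splitting off the dominant exponentials and improving the error along a ray is from \cite{Ma,ENZ}. The rest of their argument uses the fact that the roots of $\lambda^k=c$ are simple and lie on a circle. We show instead that the solution satisfies a linear equation with rational coefficients, and apply differential Galois theory.

\section{Preliminaries}

For Nevanlinna theory we refer to \cite{La}. As usual, $S(r,y)$ denotes a quantity which is $o(T(r,y))$ outside a set of finite measure. We use the first main theorem and the estimates
\[
m(r,y^{(j)}/y)=S(r,y),\qquad T(r,y^{(j)})\le(j+1)T(r,y)+S(r,y).
\]
If a meromorphic function $u$ is algebraic over $K(w)$, then $T(r,u)=O(T(r,w))+S(r,y)$. In particular, $y$ is transcendental over $K$.

A set $Z\subset\C$ without finite limit points is called \emph{thin} if its counting function $\overline N(r,Z)$ is $S(r,y)$. Finite unions of thin sets are thin, and so are the sets of zeros and poles of a non-zero small function. If $Z$ is not thin, then for some $\epsilon>0$
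\begin{equation}\label{thick}
\overline N(r,Z)\ge\epsilon T(r,y)\quad\text{on a set of $r$ of infinite measure.}
\end{equation}

By Picard's theorems, a non-constant holomorphic map from $\C$ to a compact Riemann surface omits at most two points, and omits none unless the surface is a sphere. We also need the theorem of Wiman and Valiron \cite{La}.

\begin{known}\label{WV}
Let $y$ be a transcendental entire function with central index $\nu(r)$. Let $|z_r|=r$ and $|y(z_r)|=M(r,y)$. Then for every $j$ we have $y^{(j)}(z_r)\sim(\nu(r)/z_r)^jy(z_r)$ as $r\to\infty$ outside a set of finite logarithmic measure.
\end{known}

Let $\cU_0$ be the ring generated by $\C((1/z))$, the symbols $z^\alpha$ with $\alpha\in\C$, and $\log z$. Let $\cU=\bigoplus_\chi\cU_\chi$, where $\cU_\chi=e^\chi\cU_0$ and $\chi$ runs over the polynomials without constant term in fractional powers of $z$. This is a graded integral domain, $D$ preserves each $\cU_\chi$, and the constants of its field of fractions are $\C$. The following facts are in \cite[Chapters 1--3]{PS}.

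\begin{known}\label{PV}
Let $M\in\C(z)[D]$ be a non-zero operator, and let $\mathcal P$ be the differential field generated over $\C(z)$ by its analytic solutions near a non-singular point.

a) $M$ has a fundamental system of solutions in $\cU$. These all lie in $\cU_0$ only if $\infty$ is at worst a regular singular point of $M$.

b) The differential field which they generate is isomorphic to $\mathcal P$ over $\C(z)$.

c) A space of solutions which is invariant under all differential automorphisms of $\mathcal P$ over $\C(z)$ is the solution space of an operator in $\C(z)[D]$.
\end{known}

Finally, put $(s)_j=s(s-1)\cdots(s-j+1)$.

\begin{lemma}\label{ind}
Let $b$ be an integer with $b\ge k$ or $b\le-1$. The real solutions of $(s)_k=(b)_k$ are $s=b$ and, if $k$ is even, $s=k-1-b$.
\end{lemma}

\begin{proof}
We have $(k-1-s)_k=(-1)^k(s)_k$. The function $|(s)_k|$ increases strictly for $s\ge k-1$, and on $[0,k-1]$ it is less than $k!\le|(b)_k|$.
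\end{proof}

\section{Proof of Theorem \ref{T2}}

By \eqref{main}, $\mathcal F=K(y,Ly)$ is an algebraic function field of one variable over $K$. The first three lemmas of this section hold for every $k$.

\begin{lemma}\label{many}
a) Let a place $x$ of $\mathcal F$ be a pole of $Ly/y$, and let $w\in\mathcal F$ have $x$ as its only pole. Then $m(r,w)=S(r,y)$, and the set $\{z:w(z)=\infty\}$ is not thin.

b) If $y$ has movable poles, then the set of its poles is not thin.
\end{lemma}

\begin{proof}
a) The element $w$ is integral over $K[Ly/y]$. Since $m(r,Ly/y)=S(r,y)$, we get $m(r,w)=S(r,y)$. The order of a pole of $Ly/y$ in $\C$ is at most $k$ plus the orders of the poles of the $a_j$ at this point. Integrality therefore also gives $N(r,w)=O(\overline N(r,w))+S(r,y)$. As $y$ is algebraic over $K(w)$, it follows that $T(r,y)=O(\overline N(r,w))+S(r,y)$.

b) At a pole of $y$ where the $a_j$ are holomorphic, both $1/y$ and $y/Ly$ vanish. Hence these two elements generate a proper ideal of $K[1/y,y/Ly]$; otherwise we could evaluate a representation of $1$ at a suitable pole and get $1=0$. By the extension theorem for places, some place $x$ is a common pole of $y$ and $Ly/y$. By the Riemann--Roch theorem, some $w\in\mathcal F$ has $x$ as its only pole. This $w$ is integral over $K[y]$, so outside a thin set its poles in $\C$ are poles of $y$. Now apply a).
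\end{proof}

We will have to evaluate elements of a finite extension $K'=K(\theta)$ at points of $\C$. For $z_0$ outside a thin set, the minimal polynomial of $\theta$ has holomorphic coefficients and simple roots at $z_0$. Fix one holomorphic germ of a root for each such $z_0$. This embeds $K'$, together with its derivation, in the field of meromorphic germs at $z_0$. Each $a\in K'$ is then holomorphic at all $z_0$ outside a thin set, and we denote its value by $a(z_0)$.

The letter $\cO$ will denote a subring of $K'$ generated over $\C$ by finitely many elements and all their derivatives. Outside one thin set, all elements of $\cO$ are holomorphic. So we may add finitely many generators to $\cO$ at the cost of discarding a thin set. For $a\in K'$ put
\[
\hat a=\sum_{j\ge0}a^{(j)}t^j/j!\in K'[[t]].
\]
The map $a\mapsto\hat a$ is a ring homomorphism, and evaluating the coefficients of $\hat a$ at $z_0$ gives the Taylor series of $a(z_0+t)$. A hat over a polynomial, series or operator means that this map is applied to its coefficients. Formal series in $t$ are always differentiated with respect to $t$.

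Let $E$ be an indeterminate, and let $m\ge1$ and $n\ge0$ be integers. Consider a series
\[
Y=\sum_{s\ge-n}c_s(E)t^s,\qquad s\in m^{-1}\Z,\quad c_s\in\cO[E],\quad\deg c_s\le s+n .
\]
We say that $Y$ \emph{represents $y$ on $Z$} if for every $z_0\in Z$ there is a number $e(z_0)$ such that $y(z_0+t)=\sum c_s(z_0;e(z_0))t^s$. Here the coefficients of $c_s$ are evaluated at $z_0$, and $E$ is replaced by $e(z_0)$.

\begin{lemma}\label{aux}
Suppose that $Y$ represents $y$ on a set $Z$ which is not thin. Then:

a) $Q(y,y',y'')=0$ for some non-zero polynomial $Q$ over $K$.

b) If there is a non-zero $G\in\cO[E]$ with $G(z_0;e(z_0))=0$ for all $z_0\in Z$, then $Q(y,y')=0$ for some non-zero polynomial $Q$ over $K$.
\end{lemma}

\begin{proof}
Take $\epsilon$ from \eqref{thick} and fix an integer $C>6/\epsilon$. Let $d$ be a large integer and $A=(n+2)d$. If $Q\in K[X_0,X_1,X_2]$ has degree at most $d$, then
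\begin{equation}\label{QY}
\hat Q(Y,Y',Y'')=\sum_{s\ge-A}G_s(E)t^s,\qquad G_s\in K'[E],\quad\deg G_s\le s+A .
\end{equation}
Let $\mathcal V$ be the space of all series of this form, modulo the terms with $s\ge Cd$. We make $\mathcal V$ a vector space over $K$ by letting $a$ act as multiplication by $\hat a$. On the successive quotients of the filtration by powers of $t$ this is ordinary multiplication by $a$. Hence $\dim_K\mathcal V=O(d^2)$.

Formula \eqref{QY} defines a $K$-linear map to $\mathcal V$ from a space of dimension $\binom{d+3}3$. For large $d$ its kernel contains some $Q\ne0$. The function $g=Q(y,y',y'')$ then has a zero of order at least $Cd$ at every point of $Z$ outside a thin set. If $g\ne0$, then
\[
Cd\,\overline N(r,Z)\le T(r,g)+S(r,y)\le6d\,T(r,y)+S(r,y),
\]
contrary to \eqref{thick}. This proves a).

For b) we may assume that $G$ is monic. Reduce all $G_s$ modulo $G$. The dimension of the target space becomes $O(d)$, while the polynomials in $X_0,X_1$ of degree at most $d$ form a space of dimension $\binom{d+2}2$. So for some $Q\ne0$ in two variables, all $G_s$ with $s<Cd$ are divisible by $G$. Again $Q(y,y')$ vanishes to order at least $Cd$ on $Z$ outside a thin set, and hence vanishes identically.
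\end{proof}

Note that b) applies whenever $Y$ does not depend on $E$: take $e=0$ and $G=E$.

\begin{lemma}\label{ser}
If $y$ has movable poles, then it is represented by a series $Y$ on some set $Z$ which is not thin and consists of poles of the same order $n$. If $k$ is odd, $Y$ does not depend on $E$.

If $k$ is even, put $\rho=2n+k$ and give $E^lt^s$ the weight $s-l\rho$. Then
\begin{equation}\label{top}
Y=b\,t^{-n}\sum_{l\ge0}\beta_lE^lt^{l\rho}+(\text{terms of weight}>-n),
\end{equation}
where $b\in K'\setminus\{0\}$, $\beta_l\in\C$, $\beta_0=\beta_1=1$, and $U=t^{-n}\sum\beta_lt^{l\rho}$ is a formal solution of
\begin{equation}\label{hom}
U^{(k)}=(-n)_k\,U^{1+k/n}.
\end{equation}
\end{lemma}

\begin{proof}
By the Newton--Puiseux theorem, $P(p,q)=a(q)\prod_i(p-p_i(q))$, where the $p_i$ are Laurent series in $q^{-1/m}$ over a finite extension $K'$ of $K$. By Eisenstein's theorem their coefficients lie in a finitely generated ring: after finitely many terms they are given by a recursion which involves division by one fixed element only.

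Write a non-zero $p_i$ as $cq^\kappa+\cdots$, with $c\ne0$. Whenever $\kappa=1+k/n$ with a positive integer $n$, we adjoin to $K'$ all roots $\gamma$ of
\begin{equation}\label{lead}
c\gamma^{m(\kappa-1)}=(-n)_k .
\end{equation}
Let $\cO$ contain the coefficients of $L$, $a$ and the $p_i$, as well as all $c^{\pm1}$ and $\gamma^{\pm1}$.

Let $z_0$ be a pole of $y$ of order $n$, outside a thin set. Choose a branch $y^{1/m}=\gamma_0t^{-n/m}+\cdots$, where $t=z-z_0$. Substituting it into the factorization of $P$, we find that $Ly=p_i(y)$ in $\C((t^{1/m}))$ for some $i$. Comparison of the leading terms gives $\kappa=1+k/n$ and $\gamma_0=\gamma(z_0)$ for a root $\gamma$ of \eqref{lead}. There are finitely many pairs $(i,\gamma)$. By Lemma \ref{many}\,b), one of them occurs on a set $Z$ which is not thin.

Now substitute
\[
Y=\gamma^mt^{-n}\Bigl(1+\sum_{s>0}u_st^s\Bigr),\qquad Y^{1/m}=\gamma t^{-n/m}+\cdots,
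\]
with unknown $u_s$, into $\hat LY=\hat p_i(Y)$. Divide by $\gamma^m$ and compare the coefficients of $t^{s-n-k}$. Since $\kappa(-n)_k=(-n-1)_k$, we obtain
\begin{equation}\label{rec}
I(s)u_s=\Phi_s,\qquad I(s)=(s-n)_k-(-n-1)_k,
\end{equation}
where $\Phi_s$ is a polynomial over $\cO$ in the $u_{s'}$ with $s'<s$. In each monomial $u_{s_1}\cdots u_{s_j}$ of $\Phi_s$ we have $s_1+\dots+s_j\le s$. The monomials with equality come only from $Y^{(k)}$ and $cY^\kappa$, so they are the same as for the equation \eqref{hom}.

By Lemma \ref{ind}, $I$ has no positive root if $k$ is odd, and has the single positive root $\rho$ if $k$ is even. In the first case \eqref{rec} determines all $u_s\in\cO$. In the second case we put $u_\rho=E$ and determine the other $u_s$ from the equations \eqref{rec} with $s\ne\rho$. By induction, $u_s\in\cO[E]$ has degree at most $s/\rho$, and the coefficients of $E^{s/\rho}$ obey the recursion for \eqref{hom}. This gives \eqref{top}. (For $U$, the equation with $s=\rho$ reads $0=0$.)

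The actual coefficients of $y$ at $z_0\in Z$ satisfy \eqref{rec} evaluated at $z_0$. Therefore $Y$ represents $y$ on $Z$, where for even $k$ we take for $e(z_0)$ the actual value of $u_\rho$.
\end{proof}

A polynomial in $X_0,X_1,X_2$ will be called \emph{isobaric} if all its monomials have the same weight when $X_j$ has weight $-n-j$.

\begin{lemma}\label{key}
Let $k\ge4$ be even. Then the series $U$ of Lemma \ref{ser} satisfies no equation $Q_0(U,U',U'')=0$ with a non-zero isobaric polynomial $Q_0$ over $\C$.
\end{lemma}

\begin{proof}
Suppose that it does. Put $c=(-n)_k>0$, $V=U^{1/n}=t^{-1}+\cdots$ and $\xi_j=U^{(j)}/V^{n+j}$. The derivation $\delta=V^{-1}d/dt$ satisfies
\[
\delta\xi_j=\xi_{j+1}-(1+j/n)\xi_1\xi_j .
\]
So the field $\Xi=\C(\xi_1,\xi_2,\dots)$ is generated by $\xi_1,\delta\xi_1,\delta^2\xi_1,\dots$ The non-trivial relation $Q_0(1,\xi_1,\xi_2)=0$ shows that $\xi_1$ and $\delta\xi_1$ are algebraically dependent. Hence $\Xi$ is finitely generated and has transcendence degree at most one.

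As in \cite{ELN}, the equation \eqref{hom} has the first integral
\[
H=\frac12\sum_{j=1}^{k-1}(-1)^{j-1}U^{(j)}U^{(k-j)}-\frac{nc}\rho V^\rho .
\]
Substituting $U=t^{-n}+t^{n+k}+\cdots$ and taking the constant term, we find
\[
H=-\sum_{j=1}^{k-1}|(-n)_j|\,(n+k)_{k-j}-c\neq0 .
\]
Since $H/V^\rho\in\Xi$, the element $V$ is algebraic over $\Xi$. Thus $\Xi(V)$ is the field of meromorphic functions on a compact Riemann surface $\Gamma$. This field is closed under $d/dt$, which becomes a meromorphic vector field on $\Gamma$.

We examine the function
\[
\Omega=(n+1)U'^2-nUU''
\]
at a point $x\in\Gamma$. Suppose first that the vector field vanishes at $x$. Then differentiation does not decrease orders at $x$. The equation $U^{(k)}=cV^{n+k}$ shows that $V$ is finite at $x$, and so $\Omega$ is finite too.

Otherwise, the differential dual to the vector field is holomorphic at $x$ and has a local primitive $\tau$ with $\tau(x)=0$. Functions on $\Gamma$ expand in Puiseux series in $\tau$, and the derivation is $d/d\tau$. If $V(x)$ is finite, then $U^{(k)}$ contains no negative powers of $\tau$. Negative powers survive differentiation, so $U$, $U'$, $U''$ and $\Omega$ are finite at $x$.

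If $V(x)=\infty$, comparison of the leading terms gives $V\sim\gamma/\tau$ with $\gamma^k=1$. If $u_s\tau^s$ is the first non-zero term of $\gamma^{-n}\tau^nU-1$, then $I(s)=0$ as in \eqref{rec}, so $s=\rho$. Thus $U=\gamma^n\tau^{-n}(1+O(\tau^\rho))$. The expression $\Omega$ vanishes identically for $U=\gamma^n\tau^{-n}$, so
\[
\Omega=O(\tau^{\rho-2n-2})=O(\tau^{k-2}).
\]

Hence $\Omega$ has no poles on $\Gamma$. Because $k>2$, it vanishes at the poles of the non-constant function $V$. So $\Omega=0$. But $\Omega=n^2V^{2n+1}(1/V)''$ and $1/V=t-t^{\rho+1}/n+\cdots$, a contradiction.
\end{proof}

We can now prove Theorem \ref{T2}. Take $Y$ and $Z$ from Lemma \ref{ser}. If $k$ is odd, Lemma \ref{aux}\,b) applies at once.

Let $k\ge4$ be even, and take $Q$ from Lemma \ref{aux}\,a). Since $Q(y,y',y'')=0$, each coefficient $G_s$ in \eqref{QY} satisfies $G_s(z_0;e(z_0))=0$ on $Z$, outside a thin set. If some $G_s\ne0$, then Lemma \ref{aux}\,b) gives the result.

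Suppose that all $G_s$ vanish, and let $Q_1$ be the isobaric part of $Q$ of the least weight. Using \eqref{top}, take the terms of that weight in $\hat Q(Y,Y',Y'')=0$, and put $E=1$. We obtain $Q_1(bU,bU',bU'')=0$. So some monomials of equal weight in $U,U',U''$ are linearly dependent over $K'$. They are series with complex coefficients, so they are linearly dependent over $\C$. This contradicts Lemma \ref{key} and completes the proof. \qed

\section{Proof of Theorem \ref{T1}}

From now on $K=\C$, and we may assume that $y$ is transcendental. Let $F$ be the compact Riemann surface of the field $\C(y,Ly)$. There are meromorphic functions $p,q$ on $F$ and a holomorphic map $f:\C\to F$ such that $y=q\circ f$ and $Ly=p\circ f$. Adding a constant to $L$ or to $y$ does not change $F$.

We begin with solutions that have poles, in the case $k=2$ left open by Theorem \ref{T2}.

\begin{lemma}\label{two}
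Let $L=D^2+aD$. If $y$ has a pole and $y\notin W$, then $Ly$ is a polynomial in $y$ of degree $2$ or $3$.
\end{lemma}

\begin{proof}
Let $x\in f(\C)$ be a pole of $q$, or a critical point of $q$ with finite value. Put $b=0$ in the first case and $b=q(x)$ in the second. Let $m$ be the order of $q-b$ at $x$, so that $m<0$ or $m\ge2$. Let $\zeta$ be a local coordinate at $x$ with $\zeta(x)=0$.

If $f(z_0)=x$, write $h=\zeta\circ f=\eta t^\nu+\cdots$, where $t=z-z_0$ and $\eta\ne0$. Then $y-b$ has order $\mu=m\nu$ at $z_0$, and $Ly/(y-b)\sim\mu(\mu-1)t^{-2}$. So $x$ is a pole of $p/(q-b)$ of order $l=2/\nu\in\{1,2\}$. It follows that $\nu$ and $\mu$ are the same at all points of $f^{-1}(x)$, and that $\eta$ takes at most $l$ values. By Lemma \ref{many}\,a), applied to $y-b$, the set $f^{-1}(x)$ is not thin.

Let $h_1\ne h_2$ be the expansions at two points of $f^{-1}(x)$ with the same $\eta$, and write $h_1/h_2=1+\beta t^s+\cdots$, with $\beta\ne0$ and $s>0$. Subtracting the equations $Lq(h_j)=p(h_j)$ and comparing the leading terms, we get $m(\mu+s)(\mu+s-1)=(m-l)\mu(\mu-1)$, that is,
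\[
(\mu+s)(\mu+s-1)=(\mu-1)(\mu-2).
\]
Therefore
\begin{equation}\label{gap}
s=2-2\mu .
\end{equation}

If $x$ is a critical point with finite value, then $\mu\ge2$ and \eqref{gap} is impossible. So $y$ has at most two different expansions on $f^{-1}(x)$, and one of them occurs on a set which is not thin. Lemma \ref{aux}\,b) and the Briot--Bouquet theorem give $y\in W$, contrary to our assumption. Thus $f$ omits every critical point of $q$ with finite value.

Suppose that $f$ omits some point. Then $F$ is a sphere. Let $x\in f(\C)$ be a pole of $q$, and take for $\zeta$ a global coordinate with its zero at $x$ and its pole at the omitted point. Then $h$ is entire. Put $g=h'/h$ and $w=1/h$. We have $m(r,g)=S(r,y)$, and $m(r,w)=S(r,y)$ by Lemma \ref{many}\,a).

By \eqref{gap}, $\eta$ determines $h$ up to a factor $1+O(t^4)$. If $\nu=1$, consider the five functions $g,w,g^2,gw,w^2$. If $\nu=2$, consider the three functions $g,g^2,w$. Their poles have order at most $2$, and their expansions at the zeros of $h$, up to and including the constant terms, have at most $l$ possible forms. Cancelling the principal parts imposes at most $2l$ linear conditions, which is $4$ in the first case and $2$ in the second. So a non-trivial linear combination $\Phi$ of these functions is entire and takes at most two values at the zeros of $h$. As $T(r,\Phi)=S(r,y)$ and these zeros are not thin, $\Phi$ is constant. This is an algebraic relation between $h$ and $h'$. So $h\in W$ and $y\in W$, a contradiction.

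Thus $f$ is onto. Then $q$ is unramified over $\C$, so it has degree one. Moreover, $p$ is finite wherever $q$ is, so $p$ is a polynomial in $q$. Its degree is $1+2/n$, where $n$ is the order of a pole of $y$.
\end{proof}

We turn to entire solutions.

\begin{lemma}\label{red}
Let $y$ be entire. Then either $y$ is an exponential polynomial or, after adding a constant to $L$, we have $y=q(h)$ and
\begin{equation}\label{comp}
Lq(h)=p(h),\qquad\deg p<\deg q=d,
\end{equation}
where $p$ and $q$ are polynomials, $q$ is monic, and $h$ is a transcendental entire function of exponential type.
\end{lemma}

\begin{proof}
The map $f$ omits the poles of $p$ and $q$. By Lemma \ref{many}\,a) it does not omit any pole of $p/q$. Hence $p/q$ is finite at all poles of $p$ and $q$, and $|p|\le C(1+|q|)$ on $F$. So $|Ly|\le C(1+|y|)$, and Gronwall's inequality along rays shows that $y$ is of exponential type.

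By Picard's theorems, $F$ is a sphere and $q$ has one or two poles. If it has two, we place them at $0$ and $\infty$. Then $y=q(e^g)$ with $g$ entire, and $|\operatorname{Re}g|=O(1+|z|)$. So $g$ is linear and $y$ is an exponential polynomial. If $q$ has one pole, we place it at $\infty$. Then $p$ and $q$ are polynomials with $\deg p\le\deg q$, and we subtract a multiple of $q$ from $p$.
\end{proof}

Call a non-zero operator $M\in\C(z)[D]$ \emph{tame} if all its finite singularities are regular and have rational exponents. This means that near each $z_0\in\C$ its solutions belong to
\[
\cN=\C((t^{1/m}))[\log t],\qquad t=z-z_0,
\]
for some $m$.

\begin{lemma}\label{holo}
A transcendental entire solution $h$ of \eqref{comp} of exponential type is annihilated by a tame operator.
\end{lemma}

\begin{proof}
The function $y=q(h)$ satisfies
\begin{equation}\label{sub}
|Ly|\le C(1+|y|)^{1-1/d}.
\end{equation}
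Its type $\tau$ is positive. Indeed, if $\tau=0$, then $\nu(r)=o(r)$, and Theorem \ref{WV} gives $|Ly/y|\ge c\,r^{-k}$ at the points $z_r$, with some $c>0$. This contradicts \eqref{sub}, because $M(r,y)$ grows faster than every power of $r$.

By \eqref{sub}, $Ly$ has type at most $\tau'=(1-1/d)\tau$. If $g$ has type at most $\tau'$, then the equation $(D-\lambda)u=g$ has an entire solution of type at most $\tau'$. It is $\int_0^ze^{\lambda(z-w)}g(w)\,dw$ if $|\lambda|\le\tau'$, and $-\sum_j\lambda^{-j-1}g^{(j)}$ otherwise. Factoring $L$, we find $y_1$ of type at most $\tau'$ with $Ly_1=Ly$. Then $y-y_1$ is an exponential polynomial of type $\tau$. After a linear change of $z$ we may assume that $\tau=d$ and that $d$ is one of its frequencies.

We now work in half-strips $\{x=\operatorname{Re}z>x_0,\ |\operatorname{Im}z|<1\}$, increasing $x_0$ when necessary. There is a polynomial $A\ne0$ such that $y=Ae^{dz}+O(e^{\sigma x})$ for some $\sigma<d$.

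Let $\cH$ be the set of functions which are holomorphic in such a half-strip and are annihilated by a tame operator. It contains the exponentials and the rational powers of $A$. It is closed under taking primitives. It is also a ring: the sums of the solutions of two operators in $\C(z)[D]$, and likewise the span of their products, form the solution space of such an operator, and $\cN$ is a ring.

Suppose that
\begin{equation}\label{appr}
y=g+O(e^{\sigma x}),\qquad g\in\cH,\quad\sigma<d .
\end{equation}
We will replace $\sigma$ by $\sigma-1/2$. We have $g=Ae^{dz}(1+\omega)$, where $\omega\in\cH$ and $\omega=O(e^{-\epsilon x})$ for some $\epsilon>0$. Also $h=\psi(y)$, where $\psi(w)=w^{1/d}+\cdots$ is a branch of $q^{-1}$, given by a convergent series in descending powers of $w^{1/d}$. Since $\psi'(w)=O(1)$ and $(p\circ\psi)'(w)=O(|w|^{-1/d})$ for large $w$, we get
\begin{equation}\label{gain}
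h=\psi(g)+O(e^{\sigma x}),\qquad Ly=p(\psi(g))+O(e^{(\sigma-1)x}).
\end{equation}
Now $g^{j/d}=A^{j/d}e^{jz}(1+\omega)^{j/d}$. Truncating the series for $\psi$ and the binomial series, we can approximate $\psi(g)$ and $p(\psi(g))$ by elements of $\cH$ within $O(e^{-Nx})$, for every $N$.

Choose $\sigma'\in[\sigma-1,\sigma-1/2]$ different from the real parts of the characteristic roots $\lambda$ of $L$. Then $Ly\in\cH+O(e^{\sigma'x})$. If $(D-\lambda)u\in\cH+O(e^{\sigma'x})$, then $u\in\cH+O(e^{\sigma'x})$. To see this, use variation of constants, integrating the error from a finite point if $\sigma'>\operatorname{Re}\lambda$, and from $+\infty$ otherwise. Applying this $k$ times, we obtain \eqref{appr} with $\sigma'$ in place of $\sigma$.

Thus \eqref{appr} holds for every $\sigma$, with $g$ depending on $\sigma$. By \eqref{gain}, there is $g\in\cH$ with $h-g=O(e^{-3x})$. Let $M$ be a tame operator with polynomial coefficients which annihilates $g$. By Cauchy's estimates, $Mh=M(h-g)=O(e^{-2x})$ on the positive ray. But $Mh$ is entire of type at most $1$, the type of $h$. The indicator of a non-zero function of type at most $1$ is at least $-1$ in every direction \cite{Le}. Hence $Mh=0$.
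\end{proof}

\begin{lemma}\label{expo}
The function $h$ of Lemma \ref{holo} is an exponential polynomial.
\end{lemma}

\begin{proof}
Let $M\in\C(z)[D]$ be an operator of the least order which annihilates $h$. It is a right factor of a tame operator, so it is tame. Take an isomorphism $\iota$ from $\mathcal P$ to the field of formal solutions, as in Theorem \ref{PV}\,b).

We can choose $\iota$ so that $\iota(h)\notin\cU_0$. Indeed, by Theorem \ref{PV}\,c) and the minimality of $M$, the images of $h$ under the automorphisms of $\mathcal P$ span the solution space. If $\iota$ sent them all to $\cU_0$, then $\infty$ would be a regular singular point, and $h$ would be a polynomial.

Each component of $\iota(h)$ in $\bigoplus\cU_\chi$ is a solution of $M$, and so is the image of an analytic solution. The finitely many $\chi$ which occur generate a free abelian group. Choose a homomorphism $\ell$ from this group to $\Z$ which takes distinct values on these $\chi$, and a positive value on at least one of them. Indexing the components by $j=\ell(\chi)$, we obtain a finite sum
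\[
h=\sum_{j\le J}h_j,\qquad J>0,\quad h_J\ne0,\quad Mh_j=0,
\]
where each $\iota(h_j)$ lies in a single $\cU_\chi$. For $\mu\in\C\setminus\{0\}$, multiplying each $\cU_\chi$ by $\mu^{\ell(\chi)}$ respects products and commutes with $D$. Therefore the functions $H_\mu=\sum\mu^jh_j$ satisfy
\begin{equation}\label{fam}
Lq(H_\mu)=p(H_\mu)\qquad\text{for all }\mu\neq0 .
\end{equation}

Continue all $h_j$ along one path to a neighbourhood of a point $z_0\in\C$, and expand them in $\cN$. \emph{We claim that only non-negative integer powers of $t$ occur}, possibly multiplied by powers of $\log t$.

For $u\in\cN$ let $v(u)$ be the least exponent of $t$ in $u$. If $\alpha=v(u)$ and $(\alpha)_k\ne0$, then $v(Lu)=\alpha-k$, and the leading coefficient (that of the highest power of $\log t$) is multiplied by $(\alpha)_k$. If $v(H_\mu)=\alpha<0$, then $v(Lq(H_\mu))=d\alpha-k<v(p(H_\mu))$, contrary to \eqref{fam}. So $v(H_\mu)\ge0$ for all $\mu$, and hence $v(h_j)\ge0$ for all $j$.

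Next expand $H_\mu=\sum_{i\ge0}(\mu-1)^iw_i$. Then $w_0=h$, and the $w_i$ span the same space as the $h_j$. Suppose that some $w_i$ contains a non-integer power of $t$. Take the least such $i$, so that $i\ge1$, and let $w\ne0$ be the sum of the terms of $w_i$ with non-integer exponents. The terms with non-integer exponents in the coefficient of $(\mu-1)^i$ in \eqref{fam} give $L(q'(h)w)=p'(h)w$. So $u=q'(h)w$ solves
\[
Lu=Bu,\qquad B=p'(h)/q'(h),
\]
where $B$ is meromorphic at $z_0$. As $\alpha=v(u)$ is not an integer, $B\sim(\alpha)_kt^{-k}$ with $(\alpha)_k\ne0$. The holomorphic function $y'=q'(h)h'$ solves the same equation. If $\beta\ge0$ is its order at $z_0$, it follows that $(\beta)_k=(\alpha)_k\ne0$, and so $\beta\ge k$. By Lemma \ref{ind}, $\alpha$ is an integer. This contradiction proves the claim.

Observe that if $g\in\mathcal P$ is an exponential polynomial and $\iota(g)$ lies in a single $\cU_\chi$, then $g$ has at most one frequency. Indeed, $g$ and $\iota(g)$ satisfy the same linear equations with constant coefficients.

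The coefficient of $\mu^{dJ}$ in \eqref{fam} gives $L(h_J^d)=0$. By the observation, $h_J^d$ is a polynomial times an exponential. By the claim, all zeros of this polynomial have multiplicities divisible by $d$. So $h_J$ is a polynomial times an exponential.

Let $j<J$, and suppose that the same is true of all $h_i$ with $i>j$. Since $J>0$ and $\deg p<d$, the coefficient of $\mu^{(d-1)J+j}$ in \eqref{fam} expresses $L(h_J^{d-1}h_j)$ as a differential polynomial in the $h_i$ with $i>j$. Therefore $h_J^{d-1}h_j$ is an exponential polynomial, and it has at most one frequency. So $h_j$ is a rational function times an exponential, and by the claim this rational function has no finite poles. The lemma follows by induction.
\end{proof}

It remains to collect the cases.

\medskip\noindent\emph{Case 1. $y$ is entire.} Lemmas \ref{red}, \ref{holo} and \ref{expo} give (ii).

\medskip\noindent\emph{Case 2. $y$ has a pole and $k\ne2$.} Theorem \ref{T2} with $K=\C$ and the Briot--Bouquet theorem give (i).

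\medskip\noindent\emph{Case 3. $y$ has a pole and $k=2$.} We may assume that $a_0=0$ and $y\notin W$. By Lemma \ref{two},
\begin{equation}\label{poly}
y''+ay'=p(y),\qquad p\text{ a polynomial of degree $2$ or $3$}.
\end{equation}
This equation is solved in the Appendix, and the result is (iii). This completes the proof of Theorem \ref{T1}. \qed

\section{Appendix}

\noindent\emph{Solution of \eqref{poly}.} The result is known, see \cite{CNW}; we include the short computation. Let $y\notin W$ be a meromorphic solution with a pole. If $a=0$, multiplying by $y'$ and integrating gives $y\in W$. So $a\neq0$, and affine changes of $y$ and $z$ lead to one of the equations
\[
y''-5y'=6y^2+\beta,\qquad y''-3y'=2y^3+\beta y+\gamma .
\]

For the first equation, the expansion $y=\sum c_jt^{j-2}$ at a pole has $c_0=1$ and
\[
(j+1)(j-6)c_j=5(j-3)c_{j-1}+6\sum_{i=1}^{j-1}c_ic_{j-i}+\beta\delta_{j4},\qquad j\ge1 .
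\]
This gives
\[
c_1=1,\quad c_2=-\tfrac1{12},\quad c_3=\tfrac1{12},\quad c_4=-\tfrac7{48}-\tfrac\beta{10},\quad c_5=\tfrac1{72}-\tfrac{11}3c_4 .
\]
For $j=6$ we get $27c_5-c_4+1/24=0$. Hence $c_4=1/240$ and $\beta=-3/2$. Put $u=y+1/2$ and $n=2$.

For the second equation, all poles are simple with residues $\pm1$. At a pole with residue $1$, the expansion $y=\sum c_jt^{j-1}$ has
\[
c_1=\tfrac12,\qquad c_2=-\tfrac14-\tfrac\beta6,\qquad c_3=\tfrac14(2+\beta-\gamma),
\]
and the next equation gives $c_3=0$. So $\gamma=\beta+2$. Replacing $y$ by $-y$, we see that a pole with residue $-1$ requires $-\gamma=\beta+2$.

Suppose that only one residue occurs, say $1$. Then $\Phi=y'+y^2-y$ is entire and equals $3c_2-1/4$ at every pole of $y$. By Lemma \ref{many}\,a), $m(r,y)=S(r,y)$ and the poles are not thin. So $\Phi$ is small, hence constant, and $y\in W$. Therefore both residues occur, and $\beta=-2$, $\gamma=0$. Put $u=y$ and $n=1$.

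In both cases
\[
(D-n)(D-n-1)u=n(n+1)u^{1+2/n}.
\]
The local substitution $u=e^{nz}\phi(e^z)$ turns this into $\phi''=n(n+1)\phi^{1+2/n}$. Thus $\phi'^2=4\phi^3+C$ or $\phi'^2=\phi^4+C$. If $C=0$, then $\phi$ is rational and $y\in W$. So $C\ne0$ and $\phi$ is elliptic, which is (iii).

\medskip\noindent\emph{Derivation of Theorem B.} Let $L=D^k$. In the proof of Lemma \ref{red}, the case of two poles gives $y\in W$, and the case $d=1$ gives a linear equation. So let $(D^k-c)q(h)=p(h)$ with $\deg p<d$ and $d\ge2$. By Lemma \ref{expo}, $h$ is an exponential polynomial.

Let $\Delta$ be the convex hull of $0$ and the frequencies of $h$. Every frequency of $h^d$ outside $(d-1)\Delta$ is a root of $\zeta^k=c$. In particular this holds for $d\lambda$, where $\lambda$ is any non-zero vertex of $\Delta$. So $c\ne0$, and $d\Delta$ lies in the disc $|\zeta|\le|c|^{1/k}$.

Suppose that an edge of $\Delta$ does not contain $0$. Let $\lambda$ be one of its ends, and let $\mu$ be the next frequency of $h$ on it. Then $(d-1)\lambda+\mu$ is a frequency of $h^d$ which lies outside $(d-1)\Delta$ and in the open disc. This is impossible, so $\Delta=[0,\lambda]$ or $\Delta=[-\lambda,\lambda]$. The same argument excludes frequencies of $h$ strictly between $0$ and $\pm\lambda$.

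Thus $h=Ae^{\lambda z}+C+Be^{-\lambda z}$ with polynomials $A\ne0$, $B$ and $C$. The roots of $\zeta^k=c$ are simple, so $A$ and $B$ are constant. As $(d-1)\lambda$ is not a root, comparison of the coefficients of $e^{(d-1)\lambda z}$ shows that $C$ is constant. Hence $y\in W$.

\end{document}
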